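\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\POm}{\operatorname{P\Omega}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Steinberg-like characters]{A short proof of the classification of Steinberg-like characters for finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C15, 20C20, 20C30, 20C33}

\begin{abstract}
A character of a finite group $G$ is Steinberg-like for a prime $p$ if it has degree $|G|_p$ and is zero on the $p$-singular elements. We give a short proof of the theorem of Malle and Zalesski on Steinberg-like characters of simple groups, and of its consequence for projective modules of dimension $|G|_p$. Almost all groups of Lie type are handled by one inequality, obtained by restricting to a $p'$-subgroup. We also add one case that is missing from each of the two original statements.
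\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $G$ a finite group with Sylow $p$-subgroup $S$. A possibly reducible character of $G$ is \emph{$p$-vanishing} if it is zero on all elements of order divisible by $p$. It is \emph{Steinberg-like} if, moreover, its degree is $|S|$.

The character of a projective module in characteristic $p$ is $p$-vanishing, so projective modules of the least possible dimension $|S|$ give Steinberg-like characters. For simple groups such modules were studied by Malle and Weigel \cite{MW} in the case of the projective cover of the trivial module, and by Zalesski \cite{Z13} in defining characteristic. Steinberg-like characters in defining characteristic are the subject of \cite{PZ}. The general classification is due to Malle and Zalesski \cite{MZ}, and our aim is to give a simpler proof of it.

\begin{thm}\label{th1}
Suppose that a finite non-abelian simple group $G$ has a Steinberg-like character $\chi$ for a prime divisor $p$ of $|G|$. Then we are in one of these cases:
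\begin{enumerate}
\item $\chi$ is irreducible and $(G,\chi(1))$ is an entry of Table~\ref{tab:main} marked {\rm I};
\item $\chi$ is reducible, $S$ is cyclic and $(G,\chi(1))$ is an entry of Table~\ref{tab:main} marked {\rm R};
\item $G$ is of Lie type in characteristic $p$;
\item $p=2$ and $G=\PSL_2(q)$, where $q+1$ is a power of $2$;
\item $p=2$ and $G=A_n$ with $n\ge8$; or
\item $p=3$, $G=M_{12}$ and $\chi$ has two constituents, of degrees $11$ and $16$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
$$\begin{array}{|l|l|l|l|}
\hline
G&\chi(1),\text{ a power of }p&\text{conditions}&\text{type}\\
\hline
\PSL_2(q)&q-1&q\text{ even},\ \chi(1)=p&\text{I}\\
\PSL_2(q)&q+1&q\text{ even},\ \chi(1)\in\{p,9\}&\text{I, R}\\
\PSL_2(q)&(q\pm1)/2&q,p\text{ odd}&\text{I}\\
\PSL_2(q)&q-1&p=2&\text{I}\\
\PSL_n(q)&(q^n-1)/(q-1)&n\text{ an odd prime},\ n\nmid q-1&\text{I }(q>2),\text{ R}\\
\PSU_n(q)&(q^n+1)/(q+1)&n\text{ an odd prime},\ n\nmid q+1&\text{I, R}\\
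\PSp_{2n}(r^k)&(r^{kn}+1)/2&n>1,\ r\text{ an odd prime},\ kn=2^j&\text{I}\\
\PSp_{2n}(3)&(3^n-1)/2&n\text{ an odd prime}&\text{I}\\
A_{p+1}&p&&\text{I}\\
A_p&p&&\text{R}\\
\Sp_6(2)&7&&\text{I}\\
M_{11}&11&&\text{I, R}\\
M_{12}&11&&\text{I}\\
M_{11},\ \PSL_3(3)&16&&\text{I}\\
M_{24},\ Co_2,\ Co_3&23&&\text{I}\\
M_{23}&23&&\text{R}\\
{}^2F_4(2)'&27&&\text{I}\\
\PSU_3(3)&32&&\text{I}\\
G_2(3)&64&&\text{I}\\
\hline
\end{array}$$
\caption{The cases (1) and (2) of Theorem~\ref{th1}}\label{tab:main}
\end{table}

Groups are taken up to isomorphism. In (3) the Tits group counts as a group in characteristic $2$, but $\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ are regarded only as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$. Table~\ref{tab:main} consists of the lists in \cite[Props.~3.1 and~4.4]{MZ}, without the entries covered by (3) and (4). Case (6) does occur. It is found in \cite[Thm.~5.1]{MZ} but left out of \cite[Thm.~1.1]{MZ}.

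The second result of \cite{MZ} follows quickly.

\begin{thm}\label{th2}
Let $G$ be finite, non-abelian and simple, and let $p$ divide $|G|$. A reducible projective $\overline{\FF}_pG$-module of dimension $|S|$ exists exactly when
\begin{enumerate}
\item $G=\PSL_2(q)$ with $q>4$ and $|S|=q+1$;
\item $G=\PSL_n(q)$ with $n$ an odd prime, $n\nmid q-1$ and $|S|=(q^n-1)/(q-1)$;
\item $G=A_p$ or $\PSL_2(p)$, with $p\ge5$; or
\item $(G,p)=(M_{11},11)$ or $(M_{23},23)$.
\end{enumerate}
\end{thm}

Here $\PSL_2(p)$ has to be added to the list in \cite[Thm.~1.2]{MZ}; compare \cite[Rem.~4.6]{MZ}.

The proof in \cite{MZ} rests on the classification of characters of prime power degree \cite{MZ01}, on Zalesskii's results for cyclic Sylow subgroups \cite{Z99} and on a theorem of Giannelli and Law \cite{GL}. For classical groups it compares $|S|$ with the smallest character degrees. Since $|S|$ can be much larger than these, it also needs values of Weil characters, Deligne--Lusztig theory and a long analysis over small fields.

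We avoid these steps. Landazuri and Seitz \cite{LS} bound character degrees by restricting to the unipotent radical of a parabolic subgroup $N$. For a $p$-vanishing character the multiplicities in this restriction are divisible by large powers of $p$. As a result, their bound is to be compared with $|G:N|_p$ rather than $|G|_p$ (Lemma~\ref{lem:orbit}). This treats reducible and irreducible characters, cyclic and non-cyclic $S$, and all primes together, and it produces the infinite series of Table~\ref{tab:main} directly.

Besides the classification of finite simple groups and the Atlas \cite{Atl}, Theorem~\ref{th1} uses only standard facts on small degrees from \cite{LS,Ra,TZ}, each stated where it is needed. No result of \cite{MZ} is assumed. We do not revisit the further results of that paper, such as those on characters which vanish only on the non-trivial $p$-elements.

Section~\ref{sec:pre} contains the general lemmas. Sporadic, alternating and exceptional groups are treated in Sections~\ref{sec:spor}, \ref{sec:alt} and~\ref{sec:exc}. Section~\ref{sec:class} deals with classical groups and ends with the proofs of the two theorems.

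\section{Preliminaries}\label{sec:pre}

We write $n_p$ and $n_{p'}$ for the $p$-part and the $p'$-part of an integer $n$. For $G$ simple, $\mu(G)$ is the least degree of a non-trivial irreducible character. From now on $\chi$ is a Steinberg-like character of $G$, and $m_\psi$ is the multiplicity of $\psi\in\Irr(G)$ in $\chi$. We write $m_d$ for $m_\psi$ when $\psi$ is the only irreducible character of degree $d$. Note that $\chi|_S$ is the regular character of $S$.

\begin{lem}\label{lem:mult}
\begin{enumerate}
\item[(a)] We have $m_\psi\le\psi(1)_p$ for all $\psi\in\Irr(G)$. In particular $1_G$ occurs at most once in $\chi$.
\item[(b)] If $p\nmid|G:H|$, then $(\chi,1_H^G)\le1$.
\item[(c)] Let $G$ be non-abelian simple of order divisible by $p$. Then $\chi$ is faithful and $|G|_p\ge\mu(G)$. If $|G|_p<2\mu(G)$, then $\chi$ or $\chi-1_G$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
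The irreducible constituents of $\psi|_S$ have $p$-power degree, so one of them, $\varphi$ say, has degree at most $\psi(1)_p$. It occurs exactly $\varphi(1)$ times in $\chi|_S$. This gives (a), and (c) follows. In (b) we may assume $S\le H$, and then $(\chi|_H,1_H)\le(\chi|_S,1_S)=1$.
\end{proof}

The next reduction is taken from \cite[Lemma~2.5]{MZ}.

\begin{lem}\label{lem:fix}
Let $H\le G$ have index prime to $p$ and let $U$ be a normal $p$-subgroup of $H$. Then $H/U$ has a Steinberg-like character.
\end{lem}

\begin{proof}
The character of $H/U$ on the $U$-fixed vectors is $hU\mapsto|U|^{-1}\sum_{u\in U}\chi(hu)$. Its degree is $|G|_p/|U|$. If $hU$ is $p$-singular, then so is every $hu$.
\end{proof}

We come to the main tool. When $p\nmid|G:N|$ it is close to \cite[Lemma~2.3]{MZ}. In defining characteristic, orbits are counted in a similar way in \cite[\S4]{Z13}.

\begin{lem}\label{lem:orbit}
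Let $N\le G$ and let $Q$ be a normal $p'$-subgroup of $N$. Let $\theta$ be an irreducible constituent of $\chi|_Q$ whose $N$-orbit has length $t$. Then
$$\theta(1)\,t_{p'}\le|G:N|_p.$$
\end{lem}

\begin{proof}
Let $R$ be a Sylow $p$-subgroup of the stabiliser of $\theta$ in $N$, so $|R|=|N|_p/t_p$. Since $|Q|$ and $|R|$ are coprime, $\theta$ extends to a character $\hat\theta$ of $QR$ \cite[Cor.~8.16]{Is}. All elements of $QR\setminus Q$ are $p$-singular, so
$$(\chi|_Q,\theta)=|R|\,(\chi|_{QR},\hat\theta).$$
Thus $\theta$, and each of its $N$-conjugates, occurs at least $|R|$ times in $\chi|_Q$. Hence $|G|_p=\chi(1)\ge t\,\theta(1)\,|N|_p/t_p$.
\end{proof}

Now let $G$ be one of the simple groups $\PSU_n(q)$ with $n\ge3$, $\POm^\pm_{2n}(q)$ with $n\ge4$, ${}^3D_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$, or, for odd $q$, one of $\PSp_{2n}(q)$ with $n\ge2$, $\Omega_{2n+1}(q)$ with $n\ge3$, $F_4(q)$. Let $Z\cong\FF_q$ be a long root subgroup (a transvection subgroup in the unitary case). Let $N$ be the parabolic subgroup $N_G(Z)$ and $Q$ its unipotent radical. We use two standard facts; see \cite[\S4]{CKS} and \cite{LS}.
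\begin{itemize}
\item The group $Q$ has order $q^{2m+1}$ for some $m$, its centre is $Z$, and commutation is a non-degenerate alternating $\FF_q$-bilinear form on $Q/Z$ with values in $Z$.
\item The group $N$ acts on $Z$ by all non-zero scalars, except in the symplectic case, where it acts by the non-zero squares.
\end{itemize}
Accordingly put $t=q-1$, or $t=(q-1)/2$ in the symplectic case, and set $M=|G:N|$.

\begin{cor}\label{cor:root}
For these groups, if $p$ divides $|G|$ but not $q$, then $q^m\,t_{p'}\le M_p$.
\end{cor}

\begin{proof}
As $\chi$ is faithful, some irreducible constituent $\theta$ of $\chi|_Q$ lies over a non-trivial $\lambda\in\Irr(Z)$. For $x\in Q\setminus Z$ choose $y\in Q$ with $\lambda([x,y])\ne1$. Then $\theta(x)=\theta(x^y)=\lambda([x,y])\theta(x)$, so $\theta(x)=0$. Hence $\theta(1)=q^m$ and $\theta$ is determined by $\lambda$. Its $N$-orbit therefore has length $t$, and Lemma~\ref{lem:orbit} applies.
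\end{proof}

We shall use the following arithmetic without further mention. If $p$ divides $x-1$, and $4$ divides $x-1$ in case $p=2$, then $(x^k-1)_p=(x-1)_p\,k_p$. By Zsigmondy's theorem, for $x,k\ge2$ there is a prime modulo which $x$ has order $k$, unless $(x,k)=(2,6)$, or $k=2$ and $x+1$ is a power of $2$.

\begin{lem}\label{lem:zs}
Let $n\ge3$ and $\delta=\pm1$. If $\delta=-1$, assume that $n$ is odd and $(n,q)\ne(3,2)$. Suppose that $D=(q^n-\delta)/(q-\delta)$ is a power of $p$. Then $\delta q$ has order $n$ modulo $p$, and $n$ is a prime not dividing $q-\delta$.
\end{lem}

\begin{proof}
As $63$ is not a prime power, Zsigmondy's theorem gives a prime modulo which $\delta q$ has order $n$. It divides $D$, so it is $p$. A divisor $k$ of $n$ with $1<k<n$ would give a divisor $(q^k-\delta)/(q-\delta)>1$ of $D$ prime to $p$. So $n$ is prime. If $n$ divided $q-\delta$, it would divide $D$, and then $p=n$ would divide $q-\delta$, which is false.
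\end{proof}

In Sections~\ref{sec:spor} to~\ref{sec:class} the group $G$ is simple and $p$ divides $|G|$. Degrees, character values and subgroups of individual groups are read from \cite{Atl}, whose notation we follow.

\section{Sporadic groups}\label{sec:spor}

\begin{prop}\label{prop:spor}
Theorem~\ref{th1} holds for sporadic groups.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:mult}(c) only pairs $(G,p)$ with $|G|_p\ge\mu(G)$ matter. They fall into four classes.

(i) We have $|G|_p<2\mu(G)$ for $M_{11}$ with $p=2,11$, for $M_{12}$ with $p=11$, for $M_{24}$ with $p=3$, for $J_2$ with $p=3,5$, for $J_3$ with $p=2$, and for $M_{23}$, $M_{24}$, $Co_2$, $Co_3$ with $p=23$. Here $|G|_p$ or $|G|_p-1$ must be an irreducible degree. This gives the sporadic entries of Table~\ref{tab:main}.

(ii) Each row of Table~\ref{tab:spor} gives a modulus $\ell$. Its last column lists the non-trivial irreducible degrees that are not divisible by $\ell$, up to the largest $|G|_p$ in that row. Each of them is $\pm1$ modulo $\ell$, as the superscript shows. Since $m_\psi\le\min\{\psi(1)_p,\,|G|_p/\psi(1)\}$, the sum $\sum m_\psi\psi(1)$ cannot have the stated residue.

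\begin{table}[ht]
$$\begin{array}{|l|c|l|l|}
\hline
G&\ell&|G|_p\text{ modulo }\ell&\text{degrees}\\
\hline
M_{22}&11&2^7\equiv7&21^-,\ 45^+,\ 45^+\\
J_3&17&3^5\equiv5&\text{none}\\
HS&11&2^9\equiv6,\ 5^3\equiv4&175^-\\
McL&11&2^7\equiv7,\ 3^6\equiv3,\ 5^3\equiv4&252^-\\
Suz&13&2^{13}\equiv2,\ 3^7\equiv3&5940^-\\
He&17&2^{10}\equiv4,\ 7^3\equiv3&\text{none}\\
Ru&7&2^{14}\equiv4&783^-\\
Co_3&23&2^{10}\equiv12,\ 3^7\equiv2,\ 5^3\equiv10&275^-,\ 896^-,\ 896^-\\
Co_2&23&3^6\equiv16,\ 5^3\equiv10&275^-\\
Co_1&23&3^9\equiv18,\ 5^4\equiv4&\text{none}\\
HN&19&2^{14}\equiv6,\ 3^6\equiv7,\ 5^6\equiv7&8910^-\\
Ly&16&5^6\equiv9&\text{none}\\
Th&19&2^{15}\equiv12,\ 3^{10}\equiv16&248^+,\ 27000^+,\ 27000^+\\
M&59&3^{20}\equiv41,\ 5^9\equiv48&\text{none}\\
\hline
\end{array}$$
\caption{Congruences for sporadic groups}\label{tab:spor}
\end{table}

(iii) Five groups need a separate remark.

For $M_{12}$ the degrees up to $64$ are $1,11,16,45,54,55$. By Lemma~\ref{lem:mult}(a), for $p=3$ the only possibility is $27=11+16$, which is case (6). For $p=2$ it is $64=4\cdot16$, but both characters of degree $16$ are positive on $2A$.

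For $J_2$ and $p=2$, a constituent of degree $90$ would leave $38$ to be made up from the degrees $14,21,36$ and at most one $1$, which cannot be done. All other irreducible characters of degree at most $128$ are positive on $4A$.

For $M_{24}$ and $p=2$, the degrees up to $2^{10}$ are $1,23,45,231,252,253,483,770,990$. The corresponding values of $\psi(4B)+2\psi(6A)+4\psi(12B)$ are $7,1,5,1,6,1,7,4,6$, all positive.

For $Fi_{22}$ and $p=3$, the degrees up to $3^9$ are $1,78,429,1001,1430,3003,3080,10725,13650$. Reduction modulo $11$ gives $m_1=1$, $m_{78}=3$ and $m_{13650}=0$. The permutation character $1+429+13650$ has degree prime to $3$, so $m_{429}=0$ by Lemma~\ref{lem:mult}(b). Reduction modulo $7$ now gives $m_{10725}=0$. Then $\chi(1)\le1+3\cdot78+1001+1430+3\cdot3003+3080<3^9$.

For $Fi_{23}$ and $p=3$, we have $3^{13}\equiv9\pmod{23}$. The non-trivial degrees up to $3^{13}$ that are prime to $23$ are $30888\equiv-1$ and $850850\equiv11$. The first occurs at most once, by Lemma~\ref{lem:mult}(b) applied to the permutation character $1+30888+106743$. The second exceeds $3^{13}/2$. So the residue $9$ is not attained.

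(iv) The remaining pairs are reduced to earlier ones by Lemma~\ref{lem:fix}. For $p=2$ use
\begin{gather*}
M_{22}<M_{23},\qquad 2^{10}.M_{22}<Fi_{22},\qquad 2^{11}.M_{23}<Fi_{23},\qquad 2^{11}.M_{24}<Co_1,\ J_4,\ Fi_{24}',\\
2^{10}.M_{22}.2<Co_2,\qquad 2^{1+22}.Co_2<B,\qquad 2^{1+24}.Co_1<M.
\end{gather*}
For $Co_2$ we need that $M_{22}.2$ has no Steinberg-like character. Such a character would vanish outside $M_{22}$, and so be fixed under multiplication by the sign character. All irreducible characters of $M_{22}$ of degree at most $256$ extend to $M_{22}.2$. Hence its restriction would be twice a Steinberg-like character of $M_{22}$, contrary to (ii).

For $p=5$ use $HN<B$. For $p=3$ use $Fi_{23}<B$ and $3^{1+10}.\PSU_5(2)<Fi_{24}'$. The group $\PSU_5(2)$ is excluded by Proposition~\ref{prop:U}, whose proof does not depend on this section.
\end{proof}

\section{Alternating groups}\label{sec:alt}

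Let $\chi^\lambda$ be the irreducible character of $S_n$ labelled by the partition $\lambda$. Suppose that $n\ge7$ and that $\lambda$ is not $(n)$, $(n-1,1)$ or one of their conjugates. Then $\chi^\lambda(1)\ge n(n-3)/2$, apart from two characters of degree $14$ of $S_8$ \cite{Ra}. For $n\ge7$, the only irreducible characters of $A_n$ of degree at most $n$ are the trivial one and one of degree $n-1$.

\subsection{Steinberg-like characters}

The recursion in the next proof comes from \cite[Lemma~6.2]{MZ}, where it is used for $n<p^2$. It is in fact strong enough for all $n$.

\begin{lem}\label{lem:alt}
Let $p\ge5$ and $n\ge2p$. Every non-zero $p$-vanishing character of $A_n$ has degree greater than $|A_n|_p$.
\end{lem}

\begin{proof}
Let $d(n)$ be the least degree of such a character, and let $\xi$ attain it. Write
$$\xi|_{A_p\times A_{n-p}}=\sum_\eta\eta\otimes\sigma_\eta,$$
where $\eta$ runs over the distinct irreducible constituents of $\xi|_{A_p}$. If $y\in A_{n-p}$ is $p$-singular, then $\sum\sigma_\eta(y)\eta=0$. So each $\sigma_\eta$ is $p$-vanishing, and $d(n)\ge d(n-p)\sum\eta(1)$. We claim that $\sum\eta(1)\ge9p/5$.

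The irreducible characters of degrees $1$ and $n-1$ are positive on $p$-cycles. So $\xi$ has a constituent lying under some $\chi^\lambda$ with $\lambda_1'\le\lambda_1\le n-2$. A transposition centralises $A_p$, so the constituents of $\chi^\lambda|_{A_n}$ agree on $A_p$. Thus every constituent of $\chi^\lambda|_{A_p}$ is one of the $\eta$.

As $n\ge10$ we have $\lambda_1\ge4$. Hence $\lambda$ contains $(4,1)$ and one of $(3,2)$, $(3,1,1)$. For $p=5$ the branching rule gives $\sum\eta(1)\ge4+5$. For $p\ge7$ choose a partition $\nu$ of $p$ contained in $\lambda$ and containing $(3,2)$ or $(3,1,1)$. Since $\chi^\nu|_{A_p}$ is multiplicity-free, $\sum\eta(1)\ge\chi^\nu(1)\ge p(p-3)/2\ge2p$. The claim follows.

Put $k=\lfloor n/p\rfloor\ge2$. We have $d(j)\ge p$ for $j\ge p$, and $p^{1/(p-1)}\le5^{1/4}<9/5$. Therefore
$$d(n)\ge(9/5)^{k-1}p^k>p^{(k-1)/(p-1)}\,p^k\ge(k!)_p\,p^k=|A_n|_p.\qedhere$$
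\end{proof}

\begin{prop}\label{prop:alt}
Theorem~\ref{th1} holds for $A_n$ with $n\ge7$.
\end{prop}

\begin{proof}
Let $p\ge5$. By Lemma~\ref{lem:alt} we have $n<2p$, so $\chi(1)=p\le n$. Then either $n=p+1$ and $\chi$ is irreducible, or $n=p$ and $\chi$ is reducible.

For $(n,p)=(7,2),(7,3),(8,3)$ we have $|G|_p<2\mu(G)$, and neither $|G|_p$ nor $|G|_p-1$ is an irreducible degree. In view of case (5), only $p=3$ and $n\ge9$ remain.

Let $3^a$ be the largest power of $3$ not exceeding $n$. Let $P$ and $P'$ be Sylow $3$-subgroups of $S_{3^{a-2}}$ and $S_{n-3^a}$. Then $(P\wr A_9)\times P'$ has index prime to $3$ in $A_n$, so by Lemma~\ref{lem:fix} we may take $n=9$. The degrees up to $81$ that are prime to $7$ are $1,8,27,48$. Hence $m_{27}+m_{48}\equiv3+m_1+m_8\pmod7$ with $m_1,m_8\le1$. This forces $\chi=3\psi$ with $\psi(1)=27$. But then $\psi$ vanishes on $S\setminus\{1\}$, although $|S|=81$ does not divide its degree.
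\end{proof}

\subsection{Projective modules for $p=2$}

This subsection is needed only for Theorem~\ref{th2}. We use two known results. The first is \cite[Thm.~1.1]{Z13}: a simple group of Lie type in characteristic $p$, other than $\PSL_2(p)$ and the Tits group, has no reducible projective module of dimension $|G|_p$. The second is a consequence of Green's theorem \cite[Ch.~III, Thm.~3.8]{Fe}: if $Y$ is a normal subgroup of $p$-power index in $H$, then every projective indecomposable $\overline{\FF}_pH$-module is induced from one of $Y$.

\begin{prop}\label{prop:proj}
For $n\ge8$ the group $A_n$ has no reducible projective $\overline{\FF}_2A_n$-module of dimension $|A_n|_2$.
\end{prop}

\begin{proof}
The only projective module of dimension $64$ of $A_8\cong\SL_4(2)$ is the Steinberg module. So $S_8$ has a unique projective module $W$ of dimension $128$, with character $\chi^{(5,2,1)}+\chi^{(3,2,1,1,1)}$.

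If the claim fails for some $n\ge9$, then induction gives a projective $S_n$-module $V$ of dimension $|S_n|_2$. Write $n=8k+j$ with $0\le j<8$. Let $Y=S_8^k\times S_j$, and let $T$ be a Sylow $2$-subgroup of $S_k$, permuting the factors $S_8$. Then $YT$ has odd index in $S_n$, so $V|_{YT}$ is indecomposable. It is therefore induced from a projective $Y$-module of dimension $|Y|_2$. That module is an outer tensor product whose first $k$ factors are $W$. Hence $V|_{S_8}$ is a multiple of $W$.

By the branching rule, there is then a partition of $9$ whose only subpartitions of size $8$ are $(5,2,1)$ or its conjugate. But a partition obtained by adding a box to one of these two has a second removable box, and removing that box gives neither of them.
\end{proof}

\section{Exceptional groups of Lie type}\label{sec:exc}

Write $\Phi_d$ for the value at $q$ of the $d$th cyclotomic polynomial. Let $p\nmid q$. For odd $p$, let $e$ be the order of $q$ modulo $p$. Then $p$ divides $\Phi_d$ only if $d=ep^i$, and $(\Phi_d)_p=p$ if $i>0$. For $p=2$, the number $\Phi_d$ is even only if $d=2^i$, and $(\Phi_d)_2=2$ if $i>1$. The upper bounds below follow from these rules.

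\begin{prop}\label{prop:exc}
Let $G$ be of exceptional Lie type in characteristic different from $p$. Then $\chi$ is irreducible and $(G,\chi(1))$ is $(G_2(3),64)$ or $({}^2F_4(2)',27)$.
\end{prop}

\begin{proof}
For the following groups $M_p<q^m$, contrary to Corollary~\ref{cor:root}.
$$\begin{array}{|l|c|l|c|}
\hline
G&m&M&M_p\le\\
\hline
{}^3D_4(q)&4&\Phi_2\Phi_3\Phi_6\Phi_{12}&\Phi_{12}\\
F_4(q),\ q\text{ odd}&7&\Phi_2\Phi_3\Phi_4\Phi_6\Phi_8\Phi_{12}&\Phi_8\\
E_6(q)&10&\Phi_2\Phi_3\Phi_4\Phi_6\Phi_8\Phi_9\Phi_{12}&\Phi_9\\
{}^2E_6(q)&10&\Phi_2\Phi_3\Phi_4\Phi_6\Phi_8\Phi_{12}\Phi_{18}&\Phi_{18}\\
E_7(q)&16&\Phi_2\Phi_3\Phi_6\Phi_7\Phi_9\Phi_{12}\Phi_{14}\Phi_{18}&\Phi_7\\
E_8(q)&28&\Phi_2\Phi_3\Phi_4^2\Phi_5\Phi_6\Phi_8\Phi_{10}\Phi_{12}\Phi_{15}\Phi_{20}\Phi_{24}\Phi_{30}&\Phi_{30}\\
\hline
\end{array}$$
For the next groups $|G|_p<\mu(G)$. The lower bounds are from \cite{LS}.
$$\begin{array}{|l|c|c|}
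\hline
G&|G|_p\le&\mu(G)\ge\\
\hline
{}^2B_2(q),\ q\ge32&2q&(q-1)\sqrt{q/2}\\
{}^2G_2(q),\ q\ge27&2q&q(q-1)\\
G_2(q),\ q\ge7&4(q+1)^2&q(q^2-1)\\
{}^2F_4(q),\ q\ge8&(q^2+1)^2&q^4(q-1)\sqrt{q/2}\\
F_4(q),\ q\ge4\text{ even}&9(q+1)^4&q^7(q^3-1)(q-1)/2\\
\hline
\end{array}$$
The same holds for ${}^2B_2(8)$, $G_2(4)$, $G_2(5)$ and $F_4(2)$. There $|G|_p$ is at most $13$, $27$, $64$, $729$, while $\mu(G)$ is $14$, $65$, $124$, $833$, respectively.

For $G_2(3)$ we have $\mu(G)=14$, so $p=2$. The only degrees below $64$ are $1$ and $14$, and $64\not\equiv0,1\pmod{14}$. So $\chi$ is irreducible. For ${}^2F_4(2)'$ we have $\mu(G)=26$, so $p=3$ and $\chi(1)=27$. The characters of degree $26$ take the value $1$ on elements of order $12$. So $\chi$ is irreducible by Lemma~\ref{lem:mult}(c).
\end{proof}

\section{Classical groups}\label{sec:class}

Throughout, $G$ is a classical group over $\FF_q$ which is not isomorphic to a group of Lie type in characteristic $p$. In particular $p\nmid q$. We put $d_n=(q^n-1)/(q-1)$.

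\subsection{Linear groups}

\begin{prop}\label{prop:L2}
Theorem~\ref{th1} holds for $\PSL_2(q)$.
\end{prop}

\begin{proof}
Let $q$ be even. The non-trivial degrees are $q$ and $q\pm1$, and $|G|_p\le q+1<2\mu(G)$. So $\chi$ is irreducible of degree $q\pm1$, or reducible of degree $q+1$. The group $S$ is cyclic, and a prime power of the form $2^k\pm1$ is a prime or $9$.

Let $q$ be odd, with $q\equiv\eps\pmod4$ and $\eps=\pm1$. The non-trivial degrees are $q$, $q\pm1$ and the odd number $\mu(G)=(q+\eps)/2$. If $p$ is odd, then $\chi(1)$ is odd and at most $(q+1)/2$. So $\chi$ is irreducible of degree $\mu(G)$.

If $p=2$, then $q>5$, because $\PSL_2(5)\cong\PSL_2(4)$. Now $(q-\eps)_2=|G|_2\ge\mu(G)>(q+1)/3$, so $q-\eps$ is a power of $2$. For $\eps=-1$ this is case (4). For $\eps=1$ we have $\mu(G)+1<\chi(1)=q-1<2\mu(G)$, so $\chi$ is irreducible.
\end{proof}

For $n\ge5$ we use that $\mu(\SL_n(2))=2^n-2$ and that $\SL_n(2)$ has no irreducible character of degree $2^n-1$ \cite[Table~IV]{TZ}.

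\begin{prop}\label{prop:L}
Let $G=\PSL_n(q)$ with $n\ge3$ and $(n,q)\ne(3,2),(4,2)$. Then either $G=\PSL_3(3)$ and $\chi$ is irreducible of degree $16$, or $n$ is a prime not dividing $q-1$ and $S$ is cyclic of order $d_n$. If $q=2$, then $\chi$ is reducible.
\end{prop}

\begin{proof}
Let $N$ be the stabiliser of a $1$-space, of index $d_n$. Its unipotent radical $Q$ is elementary abelian of order $q^{n-1}$, and $N$ is transitive on the non-trivial characters of $Q$. As $\chi$ is faithful, Lemma~\ref{lem:orbit} gives
$$(q^{n-1}-1)_{p'}\le(d_n)_p.$$

Suppose that $p\nmid d_n$. Then $q^{n-1}-1$ is a power of $p$. If $q=2$, Lemma~\ref{lem:zs} gives $|G|_p=2^{n-1}-1<\mu(G)$. So $q>2$ and $p\mid q-1$. By Zsigmondy's theorem $n=3$ and $q+1$ is a power of $2$, whence $p=2$ and $q=3$. The degrees of $\PSL_3(3)$ below $16$ are $1,12,13$, so $\chi$ is irreducible.

Suppose that $p$ divides both $d_n$ and $q-1$. Then $p\mid n$ and $p\nmid d_{n-1}$, so $d_{n-1}\le(d_n)_p$. For odd $p$ we have $(d_n)_p=n_p<d_{n-1}$. For $p=2$ we have $n\ge4$ and $(d_n)_2\le(q+1)n/2<d_{n-1}$. Both are contradictions.

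So $p\mid d_n$ and $p\nmid q-1$. Then $p\nmid q^{n-1}-1$, and $(d_n)_p\ge q^{n-1}-1$. If $q>2$, then $d_n<2(q^{n-1}-1)$. If $q=2$, then $d_n$ is odd and less than $3(q^{n-1}-1)$. In both cases $d_n$ is a power of $p$. By Lemma~\ref{lem:zs}, $n$ is a prime not dividing $q-1$ and $|S|=d_n$, so $S$ is a Singer cycle. The last assertion follows from the facts quoted above.
\end{proof}

\subsection{Unitary groups}

\begin{prop}\label{prop:U}
Let $G=\PSU_n(q)$ with $n\ge3$ and $(n,q)\ne(3,2),(4,2)$. Then either $G=\PSU_3(3)$ and $\chi$ is irreducible of degree $32$, or $n$ is a prime not dividing $q+1$ and $S$ is cyclic of order $(q^n+1)/(q+1)$.
\end{prop}

\begin{proof}
Write $\{n-1,n\}=\{a,b\}$ with $a$ odd and $b$ even. Put $A=(q^a+1)/(q+1)$ and $B=(q^b-1)/(q^2-1)$. Then $M=(q+1)AB$ is the number of isotropic $1$-spaces, and Corollary~\ref{cor:root} reads
$$q^{n-2}(q-1)_{p'}\le M_p.$$

Let $p=2$. Then $M_2=(q+1)_2(b/2)_2$, which is less than $q^{n-2}$ if $n\ge4$. For $n=3$ the inequality forces both $q+1$ and $q-1$ to be powers of $2$. So $G=\PSU_3(3)$ and $\chi(1)=32$. The degrees below $32$ that are prime to $7$ are $1,6,27$. If $\chi$ were reducible, then $m_1-m_6-m_{27}\equiv-3\pmod7$ with $m_1,m_{27}\le1$ and $m_6\le2$. This would give $\chi(1)\ge2\cdot6+27>32$.

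Let $p$ be odd. If $p\mid q-1$, then $M_p=(b/2)_p<q^{n-2}$. So $p\nmid q-1$, and $q^{n-2}(q-1)\le M_p$.

Suppose that $p\mid q+1$. Then $M_p=(q+1)_p(n(n-1))_p\le(q+1)n$, which leaves only $q=2$ and $(n,q)=(3,4)$. In the second case $M_p=5<12$. In the first, $p=3$ and $M_3=3(n(n-1))_3<2^{n-2}$, as $n\ge5$.

So $p\nmid q^2-1$, and $p$ divides exactly one of $A$ and $B$. Suppose that it divides $B$. As $B<\frac43q^{b-2}$, we get that $b=n$, $q=2$ and $B$ is a power of $p$. But $B=(2^{n/2}-1)(2^{n/2}+1)/3$ is not a prime power for $n>4$.

Hence $p\mid A$. As $A<q^{a-1}$, we get $a=n$, and then $A<2q^{n-2}(q-1)\le2A_p$. So $A$ is a power of $p$. By Lemma~\ref{lem:zs}, $n$ is a prime not dividing $q+1$, and $S$ is a cyclic maximal torus of order $A$.
\end{proof}

\subsection{Orthogonal and symplectic groups}

\begin{prop}\label{prop:O}
The groups $\Omega_{2n+1}(q)$ with $n\ge3$ and $q$ odd, and $\POm^\eps_{2n}(q)$ with $n\ge4$, have no Steinberg-like character for $p\nmid q$.
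\end{prop}

\begin{proof}
Here $M$ is the number of totally singular $2$-spaces. Put $u_k=(q^{2k}-1)/(q^2-1)$. In odd dimension $m=2n-3$ and $M=(q+1)u_nu_{n-1}$. In even dimension $m=2n-4$ and $M=u_{n-1}xy/(q-1)$, where $x=q^n-\eps$ and $y=q^{n-2}+\eps$.

Suppose that $p\mid q^2-1$. Then $(u_k)_p=k_p$. Also $x-y\equiv-2\eps$ modulo $p$, and modulo $4$ if $p=2$. It follows that $(xy)_p=(q^{2k}-1)_p$ for $k=n$ or $k=n-2$. Since $n$ and $n-2$ are coprime to $n-1$, we get $M_p\le(q+1)n<q^m$ in both dimensions. This contradicts Corollary~\ref{cor:root}.

So $p\nmid q^2-1$, and $q^m(q-1)\le M_p$. If $p$ divides numbers $q^i\pm1$ and $q^j\pm1$, then the order of $q^2$ modulo $p$ divides $i$ and $j$. Hence either $M_p\le q^n+1$, or the dimension is even and $p$ divides both $x$ and $y$. In the latter case $n$ is even, $p\mid q^2+1$, and
$$M_p\le(q^2+1)^2(n(n-2))_p<2q^4(n(n-2))_p.$$
The last factor is $1$ for $n=4$ and at most $n/2$ in general. In either case $M_p<q^m(q-1)$, unless $G=\Omega_8^\pm(2)$. For these two groups $p\ge5$ and $|G|_p\le25<28\le\mu(G)$.
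\end{proof}

For odd $q$ and $n\ge2$, the non-trivial irreducible characters of $\Sp_{2n}(q)$ of degree at most $(q^n+1)/2$ are the Weil characters, of degrees $(q^n\pm1)/2$ \cite[Thm.~5.2]{TZ}. Those of even degree are faithful. So $\mu(\PSp_{2n}(q))$ is the odd one of these two numbers.

\begin{prop}\label{prop:S}
Theorem~\ref{th1} holds for $\PSp_{2n}(q)$ with $n\ge2$ and $(n,q)\ne(2,2)$.
\end{prop}

\begin{proof}
Let $q$ be odd. Then $M=(q^n+1)d_n$, and Corollary~\ref{cor:root} reads
$$q^{n-1}\bigl((q-1)/2\bigr)_{p'}\le M_p.$$
If $p=2$, then $M_2=(q+1)_2\,n_2$, which is less than $q^{n-1}$ for $n\ge3$. For $n=2$ we get $q(q-1)_{2'}\le2(q+1)_2$, so $q=3$. But $\PSp_4(3)\cong\PSU_4(2)$ is of Lie type in characteristic $2$. If $p$ is odd and divides $q-1$, then $M_p=n_p<q^{n-1}$.

So $p$ is odd and prime to $q-1$. It divides exactly one of $(q^n+1)/2$ and $d_n$; call that number $D$. Then $D<q^{n-1}(q-1)\le2D_p$, so $D$ is a power of $p$.

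If $D=d_n$, then $q^{n-1}(q-1)/2\le d_n<\frac32q^{n-1}$ gives $q=3$, and $n$ is an odd prime by Lemma~\ref{lem:zs}. Suppose that $D=(q^n+1)/2$, and write $q=r^k$ with $r$ prime. By Zsigmondy's theorem $r$ has order $2kn$ modulo $p$. If $kn=sj$ with $s>1$ odd, then $r^j+1>2$ divides $2D$ and is prime to $p$, which is impossible. So $kn$ is a power of $2$. In both cases $|G|_p=D=\mu(G)$, so $\chi$ is irreducible.

Now let $q$ be even, so that $p$ is odd. If $n=2$, then $|G|_p\le(q+1)^2$ and $\mu(G)\ge q(q-1)^2/2$ by \cite{LS}. This leaves $q=4$ and $p=5$. There $\chi(1)=25$, but the degrees up to $25$ are $1$ and $18$.

If $n\ge3$, then one of the subgroups $\Omega^\pm_{2n}(q)$, of index $q^n(q^n\pm1)$, has index prime to $p$. So it has a Steinberg-like character. Proposition~\ref{prop:O} gives $n=3$. As $\Omega_6^+(q)\cong\PSL_4(q)$ and $\Omega_6^-(q)\cong\PSU_4(q)$, Propositions~\ref{prop:L} and~\ref{prop:U} give $q=2$.

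For $G=\Sp_6(2)$ we have $\mu(G)=7$. So either $\chi$ is irreducible of degree $7$, or $p=3$. The case $p=3$ is ruled out as in \cite{MZ}: the irreducible characters of degree at most $81$ are non-negative on $3C$, and those which are zero there are positive on $3A$.
\end{proof}

The two theorems of the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{th1}]
Assume that we are not in case (3). We regard $A_5$, $A_6$, $\PSL_3(2)$, $\PSL_4(2)$ and $\PSU_4(2)$ as $\PSL_2(4)$, $\PSL_2(9)$, $\PSL_2(7)$, $A_8$ and $\PSp_4(3)$, respectively. By the classification of finite simple groups, $G$ is then covered by one of Propositions~\ref{prop:spor}, \ref{prop:alt}, \ref{prop:exc} and~\ref{prop:L2} to~\ref{prop:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Each listed group other than $\PSL_2(p)$ has a subgroup of index $|S|$, namely a point stabiliser in its natural action. This is a $p'$-group, so the permutation module is projective, and it is reducible. For $\PSL_2(p)$ the projective cover of the trivial module has dimension $p$; see \cite[Thm.~A]{MW}.

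Conversely, let $V$ be a reducible projective module of dimension $|S|$. It is indecomposable, and its character is reducible and Steinberg-like. We go through Theorem~\ref{th1}. Case (4) is on the list, and case (5) is excluded by Proposition~\ref{prop:proj}.

In case (2) only $\PSU_n(q)$ has to be excluded. By \cite{LS} its non-trivial simple modules in characteristic $p$ have dimension at least $(q^n-q)/(q+1)=|S|-1$. The head and the socle of $V$ are isomorphic, so they are trivial. The other composition factors have total dimension $|S|-2$, so they are trivial too. This is impossible, as $G$ acts faithfully on $V$ and is not a $p$-group.

In case (3), by \cite[Thm.~1.1]{Z13}, either $G=\PSL_2(p)$, or $G={}^2F_4(2)'$ and $p=2$. In the latter case, each simple module of non-zero defect occurs more than once in the reduction of the character of degree $1728$ \cite{JLPW}. So its projective cover has dimension greater than $2^{11}=|S|$.

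In case (6), the outer automorphism and complex conjugation together permute the four characters of type $11+16$ transitively. If one of them were projective, all four would be characters of projective indecomposable modules. But they are linearly dependent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Atl} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}. Clarendon Press, Oxford, 1985.

\bibitem{CKS} C. W. Curtis, W. M. Kantor and G. M. Seitz, The $2$-transitive permutation representations of the finite Chevalley groups. \emph{Trans. Amer. Math. Soc.} \textbf{218} (1976), 1--59.

\bibitem{Fe} W. Feit, \emph{The Representation Theory of Finite Groups}. North-Holland, Amsterdam, 1982.

\bibitem{GL} E. Giannelli and S. Law, On permutation characters and Sylow $p$-subgroups of $\mathfrak S_n$. \emph{J. Algebra} \textbf{506} (2018), 409--428.

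\bibitem{Is} I. M. Isaacs, \emph{Character Theory of Finite Groups}. Academic Press, New York, 1976.

\bibitem{JLPW} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An Atlas of Brauer Characters}. Clarendon Press, Oxford, 1995.

\bibitem{LS} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups. \emph{J. Algebra} \textbf{32} (1974), 418--443.

\bibitem{MW} G. Malle and T. Weigel, Finite groups with minimal $1$-PIM. \emph{Manuscripta Math.} \textbf{126} (2008), 315--332.

\bibitem{MZ01} G. Malle and A. E. Zalesskii, Prime power degree representations of quasi-simple groups. \emph{Arch. Math.} \textbf{77} (2001), 461--468.

\bibitem{MZ} G. Malle and A. Zalesski, Steinberg-like characters for finite simple groups. arXiv:1712.08401. Statements and numbering refer to the version of December 2017.

\bibitem{PZ} M. A. Pellegrini and A. E. Zalesski, On characters of Chevalley groups vanishing at the non-semisimple elements. arXiv:1304.5086.

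\bibitem{Ra} R. Rasala, On the minimal degrees of characters of $S_n$. \emph{J. Algebra} \textbf{45} (1977), 132--181.

\bibitem{TZ} P. H. Tiep and A. E. Zalesskii, Minimal characters of the finite classical groups. \emph{Comm. Algebra} \textbf{24} (1996), 2093--2167.

\bibitem{Z99} A. E. Zalesskii, Minimal polynomials and eigenvalues of $p$-elements in representations of quasi-simple groups with a cyclic Sylow $p$-subgroup. \emph{J. London Math. Soc.} \textbf{59} (1999), 845--866.

\bibitem{Z13} A. E. Zalesski, Low dimensional projective indecomposable modules for Chevalley groups in defining characteristic. \emph{J. Algebra} \textbf{377} (2013), 125--156; arXiv:1202.1308.

\end{thebibliography}

\end{document}
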